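\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tinput}{Topological input theorem}
\newtheorem*{ainput}{Algebraic input theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{The meridional rank conjecture fails for ribbon presentations of 2-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K45, 57K12, 20F05, 20F06}

\begin{document}

\begin{abstract}
The group of a ribbon 2-knot built from $k$ trivial spheres is generated by $k$ meridians. The converse statement is the ribbon form of the meridional rank conjecture of Cappell and Shaneson. We disprove it by constructing infinitely many ribbon 2-knots whose groups are generated by two meridians, but which cannot be built from two spheres. The same groups give long welded knots with meridional rank two and bridge number three. We deduce that the fusion number of ribbon 2-knots is not additive under connected sum, and that the defect can be arbitrarily large.
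\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, knots and links are smooth and oriented, and we write $g^w=w^{-1}gw$. This paper compares a geometric and an algebraic way of counting the generators of a knot group. We first recall how the comparison goes for knots in $S^3$.

The \emph{meridional rank} $\mu(K)$ of a knot $K$ is the least number of meridians that generate its group. A bridge position with $k$ bridges supplies $k$ such meridians, and the \emph{meridional rank conjecture} of Cappell and Shaneson \cite[Problem~1.11]{Kir97} predicts that $\mu(K)$ equals the bridge number. Boileau and Zimmermann proved the first case: a knot with $\mu(K)=2$ is a two-bridge knot \cite{BZ89}. A second basic feature of the bridge number is Schubert's theorem that it becomes additive under connected sum after subtracting one \cite{Sch54}.

Both statements have counterparts in dimension four. Meier and Zupan raised the meridional rank question for surfaces in $S^4$ \cite{MZ17}. Boden and Gaudreau bounded the bridge number of a welded knot below by its meridional rank \cite{BG15}, and welded knots describe ribbon surfaces through Satoh's Tube map \cite{Sat00}. Joseph and Pongtanapaisan verified the conjectured equality for families of twist-spun knots and of ribbon tori coming from welded knots \cite{JP21}. Using examples of Kanenobu \cite{Kan96}, they also showed that the meridional rank of 2-knots can collapse under connected sum.

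For ribbon 2-knots there is a direct analogue of a bridge position. Such a knot $K$ is obtained from a trivial link of $k$ spheres, called \emph{bases}, by joining them with $k-1$ tubes, and its group is generated by the meridians of the bases. The least possible number of tubes is the \emph{fusion number} $f(K)$. Thus
\[
\mu(K)\le f(K)+1 .
\]
The ribbon form of the meridional rank conjecture asks whether this is always an equality, and the ribbon form of Schubert's theorem asks whether $f$ is additive.

Our main results are that both answers are negative; see Table~\ref{tab:summary}. We construct infinitely many ribbon 2-knots $K_n$ with $\mu(K_n)=2$ and $f(K_n)=2$ (Theorem~\ref{thm:main}), so the equality fails already in the case that Boileau and Zimmermann settled classically. We then show that $f(K_n\# J)<f(K_n)+f(J)$ for every nontrivial ribbon 2-knot $J$ (Corollary~\ref{cor:additivity}). We know of no earlier example of either phenomenon.

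\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & meridional rank & least number of bases\\
\hline
$K_n$ & $2$ & $3$\\
$J_0$ & $2$ & $2$\\
$K_n\# J_0$ & $3$ & $3$\\
split union of $k$ copies of $K_n$ & $2k$ & $3k$\\
\hline
\end{tabular}
\medskip
\caption{The examples of this paper. The knots $J_0$ and $K_n$ are introduced in Example~\ref{ex:running} and Definition~\ref{def:Kn}.}
\label{tab:summary}
\end{table}

The construction starts from the Baumslag--Solitar group $\langle x,a\mid x^{-1}a^2x=a^3\rangle$ \cite{BS62}. This group is also generated by $x$ and $a^4$, and on those generators one relation is not enough. That observation is usually credited to Higman, and Harlander and Jensen showed that the corresponding relation module is stably free but not free \cite{HJ06}. The pair $(x,a^4)$ can be traded for a pair of meridians, but this alone gives no counterexample, since the group has other pairs of meridians on which one relation suffices. We therefore enlarge the group by a long Wirtinger relation, after which only one generating pair of meridians remains, and we check that this pair still needs more than one relation.

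In Section~\ref{sec:setup} we translate between tubes and relations and define the knots. Section~\ref{sec:pairs} classifies their generating pairs of meridians, and Section~\ref{sec:relations} counts relations and proves the main theorem. Section~\ref{sec:examples} treats connected sums, links and long welded knots.

Our examples do not decide the classical conjecture. Nor do they decide the version in \cite{JP21}, where one minimizes the number of minima over all Morse positions and not just ribbon ones, or the version for closed welded knots. We return to the last two in Section~\ref{sec:questions}.

\section{Ribbon knots from Wirtinger presentations}\label{sec:setup}

We write $\pi K$ for the fundamental group of the complement of $K$. The \emph{meridians} of a knot are the conjugates of one fixed meridian and their inverses.

\subsection{Tubes and relations}

\begin{definition}[Ribbon presentation]
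A \emph{ribbon presentation} consists of a trivial link of 2-spheres in $S^4$, the \emph{bases}, and disjoint 1-handles attached to it compatibly with the orientations, the \emph{tubes}. We require the graph with a vertex for each base and an edge for each tube to be a forest. Surgery along the tubes gives a \emph{ribbon 2-link}, which is a \emph{ribbon 2-knot} when the graph is a tree.
\end{definition}

Fix disjoint 3-balls bounded by the bases. The group of the trivial link is free on meridians $x_1,\dots,x_k$ dual to these balls, and we use the same letter for a base and its meridian. The core of a tube from $x_i$ to $x_j$ spells a word $w$ as it crosses the balls, and we call $x_j=x_i^{w}$ the \emph{relation} of the tube. We need the following standard facts; see also \cite[Chapter~5]{Kam17}.

\begin{tinput}[\cite{Yaj69,HK79,Boy88}]\leavevmode
\begin{enumerate}
\item The group of a ribbon 2-link is presented by the meridians of the bases and the relations of the tubes. Every system of relations $x_j=x_i^w$ whose graph is a forest arises in this way.
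\item Attaching a 1-handle to an oriented surface in $S^4$, compatibly with the orientation, gives a surface whose isotopy class depends only on the homotopy class of the core. Here the homotopy takes place in the exterior of the surface, and the endpoints may move on the boundary of the exterior.
\end{enumerate}
\end{tinput}

\begin{lemma}[Moves on tubes]\label{lem:moves}
The following changes to a ribbon presentation preserve the isotopy class of the link.
\begin{enumerate}
\item\label{move:rewrite} Replace the word of a tube by any word that is equal to it modulo the relations of the other tubes.
\item\label{move:slide} Given two tubes with relations $x_i=x_l^{u}$ and $x_j=x_i^{w}$, replace the second by a tube with relation $x_j=x_l^{uw}$.
\end{enumerate}
Moreover, suppose that $z_1,\dots,z_r$ are distinct bases, and that for each $j$ there is a tube $H_j$ from $z_j$ to a base outside $\{z_1,\dots,z_r\}$ whose word involves none of $z_1,\dots,z_r$. Then the link has a ribbon presentation with $r$ fewer bases and $r$ fewer tubes.
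\end{lemma}

\begin{proof}
Regard the tube being changed as a 1-handle on the surface formed by the bases and the other tubes. Move~\eqref{move:rewrite} is a homotopy of its core, and move~\eqref{move:slide} drags one endpoint along another tube. Both are covered by the input theorem.

For the last statement, homotope the cores of the $H_j$ so that their interiors miss the balls bounded by $z_1,\dots,z_r$. The ball bounded by $z_j$, together with $H_j$, is then a 3-ball that meets the bases outside $\{z_1,\dots,z_r\}$ only in an attaching disk of $H_j$. These $r$ balls are disjoint. Shrinking them shows that surgery along $H_1,\dots,H_r$ gives a trivial link with $r$ fewer components. The remaining tubes are attached to this trivial link.
\end{proof}

Read backwards, the last statement allows us to add a base representing any chosen conjugate of an existing meridian.

\subsection{The knots}

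\begin{example}[Running example]\label{ex:running}
Let
\[
B=\langle x,a\mid x^{-1}a^2x=a^3\rangle .
\]
Since $a^{2m}x=xa^{3m}$, we have
\begin{equation}\label{eq:conj}
a^{2m}xa^{-2m}=xa^{m}\qquad\text{for all } m\in\ZZ .
\end{equation}
The case $m=1$ is equivalent to the defining relation. With $z=xa$ it reads $z=x^{(x^{-1}z)^{-2}}$, so $B$ is the group of a ribbon 2-knot $J_0$ with two bases $x,z$ and one tube. Its Alexander polynomial is $2-3t$, and $f(J_0)=1$.

The case $m=4$ shows that
\[
v=xa^4=a^8xa^{-8}
\]
is a meridian. The subgroup $\langle x,v\rangle$ contains $a^4$ and $x^{-1}a^4x=a^6$, hence $a^2$ and $x^{-1}a^2x=a^3$. So $x$ and $v$ generate $B$. Substituting $a^4=x^{-1}v$ in $v=a^8xa^{-8}$ gives
\begin{equation}\label{eq:rho}
\rho(x,v)=x^{-1},\qquad\text{where}\quad \rho(x,y)=y^{-1}x^{-1}yx^{-1}yxy^{-1}xy^{-1}.
\end{equation}
\end{example}

\begin{definition}[The knots $K_n$]\label{def:Kn}
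For $n\ge 30$, write $\rho=\rho(x,y)$ and let
\[
h=h(x,y)=x^2\rho\,x^3\rho\cdots x^{n+1}\rho .
\]
Let $K_n$ be a ribbon 2-knot with three bases $x,y,z$ and two tubes with relations
\begin{equation}\label{eq:Kn}
z=x^{a^{-2}},\qquad y=x^{a^{-8}h^{-1}},
\end{equation}
where $a$ abbreviates $x^{-1}z$. We write $G=\pi K_n$.
\end{definition}

By Example~\ref{ex:running},
\begin{equation}\label{eq:G}
G=\langle x,a,y\mid x^{-1}a^2x=a^3,\ h^{-1}yh=xa^4\rangle .
\end{equation}

\begin{lemma}[First properties]\label{lem:first}\leavevmode
\begin{enumerate}
\item There is a homomorphism $G\to B$ sending $x\mapsto x$ and $a\mapsto a$. In particular, $B$ is a subgroup of $G$.
\item The meridians $x$ and $y$ generate $G$, and $\mu(K_n)=2$.
\item The Alexander polynomial of $K_n$ is divisible by $2-3t$, and the knots $K_n$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): Put $e=n(n+1)/2$ and send $y\mapsto x^evx^{-e}$. Conjugating \eqref{eq:rho} by a power of $x$ shows that $\rho\mapsto x^{-1}$. Hence $h\mapsto x^e$ and $h^{-1}yh\mapsto v$, as required.

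Part (2): The subgroup $\langle x,y\rangle$ contains $h^{-1}yh=v$, so it contains $B$ and equals $G$. By part (1), $G$ is not cyclic.

Part (3): Take the Fox derivatives of \eqref{eq:G} with respect to $a$ and $y$, and abelianize by $x,y\mapsto t$ and $a\mapsto1$. The resulting matrix is triangular. The derivative $\partial_y\rho$ abelianizes to $2t^{-2}-3t^{-1}$, and the $i$th copy of $\rho$ in $h$ is preceded by a word of exponent sum $1+i(i+1)/2$. Up to a unit, the determinant is therefore
\[
(2-3t)\Big(1+(t-1)(2-3t)\sum_{i=1}^{n}t^{\,i(i+1)/2-1}\Big).
\]
This has nonzero constant term and degree $n(n+1)/2+2$.
\end{proof}

\section{Generating pairs of meridians}\label{sec:pairs}

In this section we show that $\{x,y\}$ is the only generating pair of meridians of $G$, up to the evident changes. Long relators are a familiar way of making generating sets rigid; compare \cite{KS05}. Since we only consider pairs of meridians, a direct argument is enough.

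\subsection{Small cancellation over a free product}

Adjoin a generator $s$ and the relation $s=h$ to \eqref{eq:G}. Then $y=svs^{-1}$, and eliminating $y$ gives
\[
G=P/\langle\!\langle R\rangle\!\rangle,\qquad\text{where}\quad P=B*\langle s\rangle\quad\text{and}\quad R=h(x,svs^{-1})\,s^{-1}.
\]
Each element of $P$ has a unique normal form, an alternating product of nontrivial \emph{syllables} from $B$ and from $\langle s\rangle$. Its \emph{length} is the number of syllables.

The normal form of $R$ consists of $n$ blocks of $20$ syllables each, namely
\begin{equation}\label{eq:block}
x^{k}\cdot sv^{-1}s^{-1}\cdot x^{-1}\cdot svs^{-1}\cdot x^{-1}\cdot svs^{-1}\cdot x\cdot sv^{-1}s^{-1}\cdot x\cdot sv^{-1}s^{-1}
\end{equation}
for $k=2,\dots,n+1$, except that the very last syllable is $s^{-2}$. Thus $R$ is cyclically reduced of length $20n$. We call the syllables $x^{k}$ of $R$ and $x^{-k}$ of $R^{-1}$ with $k\ge2$ \emph{markers}. Let $\varepsilon\colon B\to\ZZ$ be the homomorphism with $\varepsilon(x)=1$ and $\varepsilon(a)=0$, so that $\varepsilon(v)=1$. Viewing $R$ and $R^{-1}$ as cyclic words, we read off the following from \eqref{eq:block}.
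\begin{enumerate}
\item[(M1)] Any $20$ consecutive syllables include a marker.
\item[(M2)] As an element of $B$, each marker occurs exactly once among the syllables of $R$ and $R^{-1}$ together. In particular, the inverse of a marker does not occur in the same cyclic word.
\item[(M3)] The two syllables at distance two from a marker are both $v^{-1}$ or both $v$. In particular, they are not inverse to each other.
\end{enumerate}

We recall the terminology of \cite[Section~V.9]{LS77}. The \emph{symmetrized set} of $R$ consists of the conjugates of $R^{\pm1}$ obtained by cutting the cyclic word open, either between two syllables or inside one syllable. A \emph{piece} is a common initial segment of two distinct elements of this set, where the last syllable of the piece may be only a factor of a syllable. We use the following form of Greendlinger's lemma.

\begin{ainput}[{\cite[Theorem~V.9.3]{LS77}}]
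Let $0<\lambda\le 1/6$, and let $R$ be a cyclically reduced element of a free product, of length $\ell>1/\lambda$. Suppose that every piece has length less than $\lambda\ell$. Then the normal form of any nontrivial element of $\langle\!\langle R\rangle\!\rangle$ contains a segment of the cyclic word $R$ or $R^{-1}$ consisting of at least $(1-3\lambda)\ell-2$, and at most $\ell$, whole syllables.
\end{ainput}

\begin{lemma}[Long segments]\label{lem:long}
The normal form of every nontrivial element of $\ker(P\to G)$ contains a segment of the cyclic word $R$ or $R^{-1}$ with between $15n-2$ and $20n$ syllables.
\end{lemma}

\begin{proof}
Suppose that two elements of the symmetrized set have a common initial segment of length at least $22$. Apart from the first and last, its syllables are whole syllables of both cyclic words, so by (M1) they include a marker. By (M2), the two elements come from the same cyclic word and start at the same syllable of it. Their first syllables also agree, so the two elements are equal. Hence pieces have length at most $21<20n/12$, and the input theorem applies with $\lambda=1/12$.
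\end{proof}

\subsection{Uniqueness of the pair}

\begin{theorem}[Uniqueness of the generating pair]\label{thm:pair}
If two conjugates of $x$ generate $G$, then as an unordered pair they are simultaneously conjugate to $\{x,y\}$.
\end{theorem}

\begin{proof}
The two generators must satisfy a relation, and we compare it with $R$. In the first stage we put this relation in normal form. In the second stage we show that the conjugator between the generators has a single syllable, and in the third stage we identify the pair.

\medskip
\noindent\textbf{First stage (A relation in normal form):}
We may assume that the pair is $\{x,x^{g'}\}$ for some $g'\in G$. Among all elements of $P$ that map into the double coset $Bg'B\subset G$, choose one, $g$, of least length $m$. After conjugating by an element of $B$, the pair becomes
\[
\{x_1,\ g^{-1}x_2\,g\},
\]
where $x_1$ and $x_2$ are conjugates of $x$ in $B$.

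If $m=0$, then $G=B$. In that case $sb^{-1}\in\ker(P\to G)$ for some $b\in B$, contrary to Lemma~\ref{lem:long}. So $m\ge1$. By minimality, $g$ begins and ends with a power of $s$, so $m$ is odd. Also
\begin{equation}\label{eq:minimal}
g^{\pm1}\text{ contains no segment of the cyclic words }R^{\pm1}\text{ with more than }10n\text{ syllables},
\end{equation}
since such a segment could be replaced by the inverse of its complement.

The group $G$ has abelianization $\ZZ$, so it is not free of rank two. Hence some nonempty reduced word in $x_1$ and $g^{-1}x_2g$ is trivial in $G$. Let $W\in P$ be the value of this word. It has the form
\[
W=\cdots\, x_1^{k_1}\; g^{-1}\; x_2^{l_1}\; g\; x_1^{k_2}\; g^{-1}\; x_2^{l_2}\; g\,\cdots
\]
with nonzero exponents. The elements $x_1$ and $x_2$ have infinite order, so writing out $g$ gives the normal form of $W$, and $W\neq1$ in $P$. We call the displayed powers of $x_1$ and $x_2$ \emph{junctions}. A junction that is not the first or last syllable of $W$ lies between a copy of $g^{\pm1}$ and a copy of its inverse. Thus
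\begin{equation}\label{eq:mirror}
\text{for }1\le i\le m,\text{ the two syllables at distance }i\text{ from such a junction are mutually inverse}.
\end{equation}
Let $S$ be a segment of $W$ provided by Lemma~\ref{lem:long}.

\medskip
\noindent\textbf{Second stage (The conjugator has one syllable):}
Suppose that $m\ge3$. Delete two syllables from each end of $S$. At least $15n-6\ge444$ syllables remain, and by (M1) at least $22$ of them are markers. By (M3) and \eqref{eq:mirror}, none of these markers is a junction, so each is a syllable of $g$ or $g^{-1}$. By (M2), no two of them are equal or inverse. Therefore $m\ge22$.

Now suppose that some junction has at least $20$ syllables of $S$ on each side. By (M1) there is a marker at some distance $i\le20$ to its right. By \eqref{eq:mirror}, the inverse of that marker lies at distance $i$ to its left, which contradicts (M2).

It follows that deleting $20$ syllables from each end of $S$ leaves a segment without junctions. This segment lies in a single copy of $g^{\pm1}$ and has at least $15n-42>10n$ syllables, which contradicts \eqref{eq:minimal}. Hence $m=1$.

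\medskip
\noindent\textbf{Third stage (Identifying the pair):}
Now $g$ is a power of $s$, and every syllable of $W$ from $\langle s\rangle$ is $g^{\pm1}$. The segment $S$ contains a whole block \eqref{eq:block} or its inverse, so $g=s^{\pm1}$. If $g=s$, we conjugate the pair by $s^{-1}$ and exchange the names $x_1$ and $x_2$. In either case the pair is now $\{x_1,\,sx_2s^{-1}\}$. Moreover, in $W$ the middle syllable of every segment $s^{-1}bs$ is a power of $x_1$, and the middle syllable of every segment $sbs^{-1}$ is a power of $x_2$.

Both \eqref{eq:block} and its inverse contain the segments $s^{-1}xs$ and $svs^{-1}$. So $x$ is a power of $x_1$ and $v$ is a power of $x_2$. All four elements have image $1$ under $\varepsilon$, which forces $x_1=x$ and $x_2=v$. The pair is therefore $\{x,svs^{-1}\}=\{x,y\}$.
\end{proof}

\section{Counting relations}\label{sec:relations}

It remains to show that $G$ needs more than one relation on the generators $x$ and $y$. We first treat the corresponding question for $B$, and then transfer the answer to $G$.

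\subsection{A non-principal ideal}

Let $A$ be the rational group ring of the additive group $\ZZ[1/6]$, with basis written $a^q$ for $q\in\ZZ[1/6]$. Let $\Lambda$ be the skew Laurent ring of finite sums $\sum\lambda_i\tau^i$ with $\lambda_i\in A$, where
\[
\tau a^q=a^{3q/2}\tau .
\]
Sending $a\mapsto a$ and $x\mapsto\tau^{-1}$ defines a homomorphism from $B$ to the units of $\Lambda$.

The \emph{width} of a nonzero element of $A$ is the difference between its largest and smallest exponents of $a$. The \emph{span} of a nonzero element of $\Lambda$ is the same difference for the exponents of $\tau$. Comparing extreme terms shows that $A$ and $\Lambda$ have no zero divisors, and that width and span are additive under products.

We use Fox derivatives with the convention $\partial(uw)=\partial u+u\,\partial w$, evaluated in $\Lambda$. If a word $r$ maps to $1\in\Lambda$, then $\partial(ur^{\pm1}u^{-1})=\pm u\,\partial r$, and $\partial$ is additive on products of such words. Consequently, if a normal subgroup of a free group maps to $1$, then the left ideal generated by its derivatives is already generated by the derivatives of any set of normal generators.

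Let $N_0$ be the kernel of the surjection $F(X,C)\to B$ given by $X\mapsto x$ and $C\mapsto a^4$. Let $\mathfrak a\subset\Lambda$ be the left ideal generated by the elements $\partial_Cr$ with $r\in N_0$. The next lemma is a version, over a metabelian quotient, of the theorem of Harlander and Jensen \cite{HJ06}. The proof is a leading coefficient argument of the kind used by Stafford \cite{Sta85}.

\begin{lemma}[The ideal of relations]\label{lem:ideal}
The left ideal $\mathfrak a$ is not principal.
\end{lemma}

\begin{proof}
The derivative of the defining relator of $B$ is
\[
\phi=\partial_a(x^{-1}a^2xa^{-3})=\tau(1+a)-(1+a+a^2),
\]
which has span $1$. For $r\in N_0$, the word $r(x,a^4)$ is a consequence of this relator. By the chain rule, $(\partial_Cr)(1+a+a^2+a^3)\in\Lambda\phi$. Thus $\mathfrak a\,(1+a+a^2+a^3)\subset\Lambda\phi$, and every nonzero element of $\mathfrak a$ has span at least $1$.

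Consider the words $b=C^{-1}X^{-1}CX$ and $b'=X^{-1}bX$. They map to $a^2$ and $a^3$, and
\[
\partial_Cb=a^{-4}(\tau-1),\qquad \partial_Cb'=a^{-6}\tau(\tau-1).
\]
Both $b^2C^{-1}$ and $bb'b^{-1}b'^{-1}$ lie in $N_0$. Hence $\mathfrak a$ contains
\begin{align*}
\gamma_1&=a^4\,\partial_C(b^2C^{-1})=(1+a^2)\tau-(1+a^2+a^4),\\
\gamma_2&=\partial_C(bb'b^{-1}b'^{-1})=(1-a^3)a^{-4}(\tau-1)+(a^2-1)a^{-6}\tau(\tau-1).
\end{align*}

Suppose that $\mathfrak a=\Lambda\gamma$, and write $\gamma_1=\lambda\gamma$. Since $\gamma_1$ has span $1$ and $\gamma$ has span at least $1$, the element $\lambda$ has span $0$. After multiplying $\gamma$ on the left by a power of $\tau$, we may assume that $\lambda\in A$. Then $\lambda$ divides both $1+a^2$ and $1+a^2+a^4$, so it divides the unit $a^4$. Therefore $\mathfrak a=\Lambda\gamma_1$.

In particular $\gamma_2=\lambda'\gamma_1$ for some $\lambda'\in\Lambda$, whose top term must have the form $\lambda_1\tau$. Comparing coefficients of $\tau^2$ gives
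\[
(a^2-1)a^{-6}=\lambda_1(1+a^3).
\]
The left side has width $2$ and the right side has width at least $3$, a contradiction.
\end{proof}

\subsection{The fusion number of \texorpdfstring{$K_n$}{Kn}}

\begin{lemma}[One relation is not enough]\label{lem:relations}
The kernel $N$ of the surjection $F(x,y)\to G$ is not the normal closure of a single element.
\end{lemma}

\begin{proof}
Let $c=x^{-1}h^{-1}yh\in F(x,y)$. By \eqref{eq:G}, the group $G$ is obtained from $B*\langle y\rangle$ by setting $a^4=c$. Since $B=F(X,C)/N_0$, eliminating $C$ shows that $N$ is the normal closure of the words $r(x,c)$ with $r\in N_0$.

Evaluate Fox derivatives in $\Lambda$ through the homomorphism $G\to B$ of Lemma~\ref{lem:first}, and put $\theta=\partial_yc$. Under the ring homomorphism $\Lambda\to\QQ$ with $a^q,\tau\mapsto1$, the element $\theta$ maps to the exponent sum of $y$ in $c$, which is $1$. So $\theta\ne0$. The chain rule gives
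\[
\partial_y\big(r(x,c)\big)=(\partial_Cr)\,\theta ,
\]
and hence the $y$-derivatives of the elements of $N$ generate the left ideal $\mathfrak a\theta$.

If $N$ were the normal closure of one element, then $\mathfrak a\theta$ would be principal. Since $\Lambda$ has no zero divisors, right multiplication by $\theta$ is an isomorphism of left modules $\mathfrak a\to\mathfrak a\theta$. So $\mathfrak a$ would be principal too, contrary to Lemma~\ref{lem:ideal}.
\end{proof}

\begin{theorem}[Failure of the ribbon meridional rank conjecture]\label{thm:main}
The ribbon 2-knots $K_n$, $n\ge30$, are pairwise distinct, and each satisfies
\[
\mu(K_n)=2\qquad\text{and}\qquad f(K_n)+1=3 .
\]
In fact, $\pi K_n$ has no presentation with two meridians as generators and a single relation.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:first} shows that the knots are distinct and have meridional rank two. Suppose that $G$ has a presentation with two meridians as generators and one relation. After inverting generators if necessary, both are conjugates of $x$. By Theorem~\ref{thm:pair}, after reordering them and applying an inner automorphism of $G$, they are $x$ and $y$. This contradicts Lemma~\ref{lem:relations}.

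A ribbon presentation with one tube would give such a presentation, and one with no tubes would give a cyclic group. So $f(K_n)\ge2$, and \eqref{eq:Kn} shows that equality holds.
\end{proof}

\begin{remark}
The obstruction depends only on the group and the conjugacy class of a meridian. It therefore does not come from smooth structure: $K_n$ is not even topologically equivalent to a ribbon 2-knot with one tube.
\end{remark}

\section{Examples and consequences}\label{sec:examples}

\subsection{Connected sums}

The base $z$ of $K_n$ is not needed to generate the group, yet no ribbon presentation of $K_n$ does without a third base. We now show that such a base can be cancelled against a tube of another knot. The outcome resembles the degeneration of tunnel number found by Morimoto \cite{Mor95}.

\begin{theorem}[Absorbing tubes]\label{thm:absorb}
Suppose that a 2-knot $K$ has a ribbon presentation with bases $x_1,\dots,x_p,z_1,\dots,z_r$, and that $x_1,\dots,x_p$ generate $\pi K$. If a 2-knot $J$ has a ribbon presentation with $m\ge r$ tubes, then $K\# J$ has a ribbon presentation with $p-1+m$ tubes.
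\end{theorem}

\begin{proof}
Call the bases of $J$ $u_0,\dots,u_m$. Using move~\eqref{move:slide} of Lemma~\ref{lem:moves}, we arrange that its tubes $H_1,\dots,H_m$ have relations $u_j=u_0^{q_j}$. Form $K\# J$ by placing the two presentations in disjoint balls and merging the bases $u_0$ and $x_1$. This gives a ribbon presentation with $(p+r-1)+m$ tubes, in which each $q_j$ is a word in $x_1,u_1,\dots,u_m$.

For each $j\le r$, slide the end of $H_j$ that lies on $x_1$ along the tubes of $K$ until it lies on $z_j$. The relation of $H_j$ becomes $u_j=z_j^{w_jq_j}$, where $w_j$ is a word in the bases of $K$. Modulo the relations of the tubes of $K$, which have not been changed, $w_j$ is equal to a word in $x_1,\dots,x_p$. Replace it by that word, using move~\eqref{move:rewrite}.

Now the words of $H_1,\dots,H_r$ involve none of $z_1,\dots,z_r$. The last statement of Lemma~\ref{lem:moves} removes $r$ tubes and leaves $p-1+m$.
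\end{proof}

\begin{corollary}[Fusion number is not additive]\label{cor:additivity}
Let $n\ge30$.
\begin{enumerate}
\item For every nontrivial ribbon 2-knot $J$, we have $f(K_n\# J)\le f(K_n)+f(J)-1$.
\item We have $f(K_n\# J_0)=f(K_n)=2$ and $\mu(K_n\# J_0)=3$.
\item The connected sum of $k$ copies of $K_n$ has fusion number $k$ or $k+1$, while the fusion numbers of the summands add up to $2k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:absorb} applies to $K_n$ with $p=2$ and $r=1$, and gives $f(K_n\# J)\le f(J)+1$ whenever $J$ is nontrivial. Together with Theorem~\ref{thm:main}, this proves part (1). It also gives the upper bounds in part (2) and, by induction, in part (3).

For the lower bounds, recall that the rational Alexander module of a knot $K$ is generated by $\mu(K)-1\le f(K)$ elements, and that it is additive under connected sum. The modules of $K_n$ and $J_0$ both surject onto the field $\QQ[t^{\pm1}]/(2-3t)$. So the module of a sum of $k$ such knots needs at least $k$ generators.
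\end{proof}

\begin{remark}
Any generating set of meridians can be added to a ribbon presentation as new bases. So for every ribbon 2-knot $K$, Theorem~\ref{thm:absorb} applies with $p=\mu(K)$ and some $r$. By induction, the sum of $k$ copies of $K$ has fusion number at most $k(\mu(K)-1)+r$.
\end{remark}

\subsection{Ribbon links}

For links the gap in Theorem~\ref{thm:main} accumulates, because each base belongs to a single component.

\begin{corollary}
For every $k\ge1$ there is a ribbon 2-link of meridional rank $2k$ for which the least number of bases in a ribbon presentation is $3k$.
\end{corollary}

\begin{proof}
Take the split union of $k$ copies of $K_n$, for which both upper bounds are clear. Discarding all but one component turns a generating set of meridians into one for $K_n$, and a ribbon presentation into one for $K_n$. By Theorem~\ref{thm:main}, each component therefore accounts for at least two meridians and at least three bases.
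\end{proof}

\subsection{Long welded knots}

The undercrossings of a diagram of a long welded knot cut it into arcs, and an arc that contains an overcrossing is a \emph{bridge}. The \emph{bridge number} is the least number of bridges in a diagram. The Wirtinger group and the conjugacy class of its generators do not depend on the diagram, so the meridional rank is defined as well.

\begin{corollary}
There are infinitely many long welded knots with meridional rank two and bridge number three.
\end{corollary}

\begin{proof}
The graph of the presentation \eqref{eq:Kn} is the path with vertices $z,x,y$. Draw three bridges with these labels. Join consecutive bridges by strands that pass under the bridges so as to spell the conjugating words, and make all other crossings virtual. The resulting long welded knot has group $G$ with meridian $x$. So its meridional rank is two and its bridge number is at most three, and different values of $n$ give different Alexander polynomials.

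In any diagram, the generator of an arc that is not a bridge never appears as a conjugator, so it can be eliminated together with one relation. A diagram with $b\ge1$ bridges thus gives a presentation with $b$ meridians as generators and $b-1$ relations, and a diagram without bridges has cyclic group. By Theorem~\ref{thm:main}, every diagram has at least three bridges.
\end{proof}

\subsection{Further questions}\label{sec:questions}

Let $\beta(K)$ be the least number of minima in a Morse position of a 2-knot $K$, as in \cite{JP21}. For ribbon 2-knots we have $\mu\le\beta\le f+1$. By Theorem~\ref{thm:main}, exactly one of these inequalities is strict for $K_n$, but we do not know which.

\begin{question}
Is $\beta(K_n)=2$? If so, a ribbon 2-knot need not attain its bridge number in ribbon position. If not, the meridional rank conjecture fails for 2-knots.
\end{question}

Closing up a long welded knot adds a tube, which can absorb the base $z$ just as in Theorem~\ref{thm:absorb}. Our method also produces a gap of only one in each component.

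\begin{question}
Is there a closed welded knot whose bridge number exceeds its meridional rank? Is the fusion number unbounded among ribbon 2-knots of meridional rank two?
\end{question}

\begin{thebibliography}{Kam17}

\bibitem[BS62]{BS62}
G.~Baumslag and D.~Solitar, Some two-generator one-relator non-Hopfian groups, \emph{Bull. Amer. Math. Soc.} 68 (1962).

\bibitem[BG15]{BG15}
H.~U. Boden and A.~I. Gaudreau, Bridge numbers for virtual and welded knots, \emph{J. Knot Theory Ramifications} 24 (2015). arXiv:1412.2362.

\bibitem[BZ89]{BZ89}
M.~Boileau and B.~Zimmermann, The $\pi$-orbifold group of a link, \emph{Math. Z.} 200 (1989).

\bibitem[Boy88]{Boy88}
J.~Boyle, Classifying 1-handles attached to knotted surfaces, \emph{Trans. Amer. Math. Soc.} 306 (1988).

\bibitem[HJ06]{HJ06}
J.~Harlander and J.~A. Jensen, Exotic relation modules and homotopy types for certain 1-relator groups, \emph{Algebr. Geom. Topol.} 6 (2006), 2163--2173.

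\bibitem[HK79]{HK79}
F.~Hosokawa and A.~Kawauchi, Proposals for unknotted surfaces in four-spaces, \emph{Osaka J. Math.} 16 (1979).

\bibitem[JP21]{JP21}
J.~Joseph and P.~Pongtanapaisan, \emph{Bridge number and meridional rank of knotted surfaces}, 2021. arXiv:2111.09233.

\bibitem[Kam17]{Kam17}
S.~Kamada, \emph{Surface-Knots in 4-Space}, Springer, 2017.

\bibitem[Kan96]{Kan96}
T.~Kanenobu, Weak unknotting number of a composite 2-knot, \emph{J. Knot Theory Ramifications} 5 (1996).

\bibitem[KS05]{KS05}
I.~Kapovich and P.~Schupp, Genericity, the Arzhantseva--Ol'shanskii method and the isomorphism problem for one-relator groups, \emph{Math. Ann.} 331 (2005).

\bibitem[Kir97]{Kir97}
R.~Kirby (ed.), Problems in low-dimensional topology, in \emph{Geometric Topology (Athens, GA, 1993)}, Amer. Math. Soc., 1997.

\bibitem[LS77]{LS77}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

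\bibitem[MZ17]{MZ17}
J.~Meier and A.~Zupan, Bridge trisections of knotted surfaces in $S^4$, \emph{Trans. Amer. Math. Soc.} 369 (2017). arXiv:1507.08370.

\bibitem[Mor95]{Mor95}
K.~Morimoto, There are knots whose tunnel numbers go down under connected sum, \emph{Proc. Amer. Math. Soc.} 123 (1995).

\bibitem[Sat00]{Sat00}
S.~Satoh, Virtual knot presentation of ribbon torus-knots, \emph{J. Knot Theory Ramifications} 9 (2000).

\bibitem[Sch54]{Sch54}
H.~Schubert, \"Uber eine numerische Knoteninvariante, \emph{Math. Z.} 61 (1954).

\bibitem[Sta85]{Sta85}
J.~T. Stafford, Stably free, projective right ideals, \emph{Compositio Math.} 54 (1985).

\bibitem[Yaj69]{Yaj69}
T.~Yajima, On a characterization of knot groups of some spheres in $R^4$, \emph{Osaka J. Math.} 6 (1969).

\end{thebibliography}

\end{document}
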